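# Blowout with a non-normal parameter: positive measure, simultaneous blowouts and an intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the loss of transverse stability of an invariant subspace carrying fragile unimodal chaos, on varying a parameter that also changes the dynamics within the subspace. For any number of transverse dimensions, we prove that the blowout typically occupies a parameter set of positive Lebesgue measure. This establishes a conjecture of Ashwin, Covas and Tavakol for such systems, including their planar model. We also show that one parameter is enough to make arbitrarily many transverse Lyapunov exponents of a chaotic attractor vanish together, in a persistent way. Finally, over the logistic family a single transverse exponent takes every intermediate value, although it can be discontinuous on a set of positive measure.

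## I. Introduction

An attractor in an invariant subspace undergoes a *blowout bifurcation* when its largest transverse Lyapunov exponent $\lambda_T$ becomes positive [1]. For a *normal* parameter, one that does not affect the dynamics within the subspace [2], this is expected at isolated values. In a truncated dynamo model with non-normal parameters, Covas, Ashwin and Tavakol [3] found numerically that the transition is spread over a range of values, and they conjectured that this is typical.

The same authors made the conjecture precise in [4, Sec. 3.4]. If the chaos is *fragile*, that is, interrupted by a dense set of periodic windows [5], the set of blowout parameters should typically have positive measure. They conjectured this separately for a planar extension of the logistic map [4, Sec. 2.2.1], and proved it in the special case where the transverse derivative equals the tangential one. They also pointed out that a discontinuous $\lambda_T$ could change sign without vanishing.

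The closest rigorous work concerns natural measures of quadratic maps. Building on Johnson's almost restrictive intervals [6], Hofbauer and Keller [7] produced many singular natural measures (see also [8]). Tsujii [9] and Thunberg [10] showed that natural measures depend discontinuously on the parameter, the latter by constructing windows that shadow a repelling cycle. Dobbs and Todd [11] found discontinuity even among non-renormalisable Misiurewicz maps. In a toy model they obtained convergence to a proper mixture of an absolutely continuous measure and a periodic one, and they expected the same in the quadratic family.

We use both the shadowing windows and the almost restrictive intervals. However, convergence of measures does not determine the exponents of non-commuting matrices, nor does it give exact zeros. Our results, for unimodal dynamics in the subspace, are as follows.

**(I)** In any codimension, the blowout set has positive measure near every chaotic attractor (crises excepted) that contains both a transversely stable and a transversely unstable cycle (Theorem 1). Typically it has positive measure near every transversely neutral attractor with an invariant density (Theorem 2).

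**(II)** Any number of transverse exponents can vanish simultaneously and persistently in a one-parameter family (Theorem 3).

**(III)** Over the logistic family in codimension one, $\lambda_T$ cannot change sign without vanishing (Theorem 4).

Section II describes the model and the known facts that we use. Section III contains the statements and proofs, and Section IV discusses their scope.

## II. Model

### A. Maps with a fragile invariant subspace

Consider maps of $(x,y)\in\mathbb R\times\mathbb R^d$ depending on a parameter $r$ in an open interval and leaving $[0,1]\times\{0\}$ invariant. No skew product structure is assumed. Let $f_r$ be the restriction to this subspace. Let $A_r(x)$ be the normal derivative, assumed invertible and continuous in $(r,x)$. We assume:

- **(H1)** The map $f_r:[0,1]\to[0,1)$ is real analytic in $(r,x)$, with $f_r(x)=f_r(1-x)$, $f_r(0)=0$ and $f_r'(0)>1$. It has negative Schwarzian derivative, and its only critical point $c=1/2$ is non-degenerate.
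- **(H2)** Parameters with a hyperbolic attracting cycle are dense.

The logistic family $rx(1-x)$, $1<r<4$, satisfies both [12].

Write $A^m(x)=A(f^{m-1}x)\cdots A(x)$. The largest transverse exponent of an ergodic measure $\mu$ is
$$\lambda(\mu)=\inf_m\frac1m\int\log\|A^m\|\,d\mu .$$
For a cycle $Q$ with uniform measure $\delta_Q$ we put $\lambda(Q)=\lambda(\delta_Q)$. A repelling cycle continues to nearby parameters, where we give it the same name. Its exponent is continuous in $r$.

Call $r$ *stochastic* if $f_r$ has an absolutely continuous invariant probability. If $r$ is stochastic or $f_r$ has a periodic attractor, let $\mu_r$ be the natural measure and put $\lambda_T(r)=\lambda(\mu_r)$. When $d=1$, we extend $\lambda_T$ to every $r$ for which the time averages of $\log|A_r|$ converge to a constant Lebesgue almost everywhere.

The *blowout set* is
$$\mathcal B=\overline{\{\lambda_T>0\}}\cap\overline{\{\lambda_T<0\}} .$$
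The definition in [4] uses weak inequalities and so gives a set containing ours. By (H2) and continuity within windows, $\mathcal B$ contains no interval.

### B. Dynamics within the invariant subspace

Put $c_j=f^j(c)$. We use the Koebe distortion principle, Mañé's theorem on expansion away from the critical point, and the following facts. Unless another source is given, see [13, 14].

**(F1)** There is at most one non-repelling cycle, and it attracts $c$ and almost every other point. If there is none, one of two cases holds.

- The map is infinitely renormalisable, and almost every orbit tends to a uniquely ergodic Cantor set.
- For some $n$, the interval $J$ with endpoints $c_n,c_{2n}$ has $c$ in its interior, and $J,\dots,f^{n-1}J$ have disjoint interiors. The map $f^n|J$ is conjugate to the core of a tent map of slope $s\in(\sqrt2,2]$. Almost every orbit enters the attractor $X=\bigcup_i f^iJ$.

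In the second case every subinterval of $J$ eventually covers $J$, and preimages of $c$ are dense in $[0,1]$. Periodic measures are dense among the invariant measures on $X$ [15].

If $s=2$ we call $r$ a *crisis*. Then $c$ lands on a cycle that misses the interior of $J$. By analyticity and (H2) there are only countably many crises. If $s<2$ we write $r\in\mathcal C_n$, and we put $\mathcal C=\bigcup_n\mathcal C_n$. For $r\in\mathcal C$ the endpoints of $J$ are not periodic, so every cycle in $X$ meets the interior of $J$. Let $\mathcal M$ be the set of $r\in\mathcal C$ with finite critical orbit.

**(F2)** If $c$ lands on a repelling cycle, then $r$ is stochastic. A stochastic parameter is a crisis or lies in $\mathcal C$. Its measure $\mu_r$ is unique and ergodic, with positive tangential exponent [16].

**(F3)** Topological entropy is continuous in smooth unimodal families. A unimodal map with entropy $\log s>\log\sqrt2$ is monotonically semiconjugate, on its core, to the tent map of slope $s$. For our maps and their renormalisations this is a conjugacy unless the turning point of the tent map is periodic. Slopes with strictly preperiodic turning point are dense.

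**(F4)** Say that $c$ *lands transversally* on a repelling cycle at $r_1$ if $f_r^\ell(c)-q_r$ has a simple zero at $r_1$, for some $\ell$ and some point $q_r$ of the cycle. In that case there is $\gamma>0$ such that every neighbourhood of $r_1$ contains a positive measure set of stochastic $r$ with
$$\liminf_{m\to\infty}\frac1m\log|(f_r^m)'(c_1)|\ge\gamma. \tag{1}$$
This is the local form of Jakobson's theorem; see [17] and [13, Sec. V.6].

Below, $C$ denotes constants that may change from line to line, and $|\cdot|$ applied to a set is Lebesgue measure.

## III. Dynamical behaviour

### A. Basic bifurcation behaviour

**Lemma 1.** *Let $r_0\in\mathcal C$, let $Q$ be a cycle in its attractor and let $\delta>0$. Suppose that $r$ is close enough to $r_0$, is a crisis or lies in $\mathcal C$, and has $J_r\supset[c-\delta,c+\delta]$. Then $Q$ meets the interior of $J_r$. If in addition $c$ lands on $Q$, then $r\in\mathcal M$.*

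*Proof.* At $r_0$, some iterate of $[c-\delta,c+\delta]$ covers $J$ and so has a point of $Q$ in its interior. This persists for nearby $r$. Hence $Q$ meets the interior of some $f_r^iJ_r$, and therefore that of $J_r$. If $c$ lands on $Q$, this rules out a crisis. ∎

The lemma applies in particular within $\mathcal C_n$, where $J_r$ varies continuously.

We next introduce coordinates near a parameter $r_0\in\mathcal M$. Symbols without a subscript refer to $r_0$. Let $\Pi=\{c_j:j\ge1\}$ and let $P$ be the cycle on which $c$ lands. Choose an even multiple $p$ of its period that is divisible by $n$, and a multiple $\ell$ of $p$ with $q=f^\ell(c)\in P$.

Let $\Lambda_r>1$ be the multiplier of $f_r^p$ at $q_r$. The linearising map at $q_r$ extends to $\psi_r:\mathbb R\to[0,1]$, analytic in $(r,u)$, with
$$\psi_r(0)=q_r,\qquad \psi_r'(0)=1,\qquad f_r^p(\psi_r(u))=\psi_r(\Lambda_ru).$$
For $x$ near $c$ write $f_r^\ell(x)=\psi_r(a_r(x))$, where $a(c)=0$ and $a''(c)\ne0$. Then
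$$f_r^{\ell+pN}(x)=\psi_r\big(\Lambda_r^Na_r(x)\big). \tag{2}$$
The function $\alpha(r)=a_r(c)$ is not identically zero, by (H2).

By (F1), $\psi$ maps each half-line onto $J$. Suppose that $\psi(u_0)\notin\Pi$. The backward orbit through the points $\psi(\Lambda^{-j}u_0)$, $j\ge1$, then avoids $c$ and converges to $P$. In particular $\psi'(u_0)\neq0$, and we have:

**(∗)** There are $\delta>0$ and a compact interval $L$ about $u_0$ with the following property. If $(r,x)$ is near $(r_0,c)$ and $\Lambda_r^Na_r(x)\in L$, the iterates $f_r^j(x)$, $0<j<\ell+pN$, stay at distance more than $\delta$ from $c$. Their distribution tends uniformly to $\delta_P$ as $N\to\infty$ and $r\to r_0$.

**Lemma 2.** *Let $r_0\in\mathcal C$, let $\mathcal Q$ be a finite set of cycles in its attractor, and let $Q\in\mathcal Q$. There are $r\in\mathcal M$ arbitrarily near $r_0$ at which all cycles of $\mathcal Q$ lie in the attractor and $c$ lands transversally on $Q$.*

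*Proof.* Let $r_0\in\mathcal C_n$. The conditions $c_{3n}\in\operatorname{int}J$ and $c\notin f^iJ$ for $0<i<n$ are open. Thus $f_r^n$ remains a unimodal self-map of the interval with endpoints $c_n,c_{2n}$. Its entropy is not locally constant at $r_0$, since (F3) would then contradict (H2). By (F3), $r_0$ is a limit of points of $\mathcal M\cap\mathcal C_n$. By Lemma 1 we may therefore assume $r_0\in\mathcal M$.

Suppose $P\ne Q$. Choose $u_0$ with $\psi(u_0)\in Q$, of the sign that $\alpha$ takes just to the right of $r_0$. Continue it analytically to $u_r$ with $\psi_r(u_r)\in Q$. For large $N$ the equation
$$\Lambda_r^N\alpha(r)=u_r \tag{3}$$
has a solution $r_N$, with $r_N\to r_0$. The convergence is exponential, because $\alpha$ vanishes to a finite order $k$.

At $r_N$, the logarithmic derivative of the left side of (3) is $k/(r_N-r_0)+O(N)$, which tends to infinity. So $c$ lands transversally on $Q$. By (∗) the critical orbit avoids a fixed neighbourhood of $c$, which must then lie in $J_{r_N}$. Lemma 1 gives the conclusion.

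If $P=Q$, apply this argument twice, passing through another cycle. ∎

For $d=1$ and the logistic family, the next lemma follows from Thunberg's construction [10]. For $d>1$ there is an obstruction. The passage near $c$ may send the most expanded transverse direction into a weaker one and cancel the growth gained near $Q$. We show that some route back to $c$ avoids this.

**Lemma 3.** *If $r_0\in\mathcal M$ and $c$ lands transversally on $Q$, there are superstable parameters $r_N\to r_0$ with $\lambda_T(r_N)\to\lambda(Q)$.*

*Proof.* Take any $u_0$ with $\psi(u_0)=c$, and continue it so that $\psi_r(u_r)=c$. As $\alpha$ changes sign, (3) has solutions $r_N\to r_0$, at which $c$ is periodic. Put $B_r(u)=A_r^p(\psi_r(u))$ and $B_*=B(0)$. The transverse matrix around the superstable cycle is
$$M_N=B_r(\Lambda_r^{-1}u_r)\cdots B_r(\Lambda_r^{-N}u_r)\,A_r^\ell(c),\qquad r=r_N .$$
For each $\varepsilon>0$, all but a bounded number of the factors are within $\varepsilon$ of $B_*$. Using a norm adapted to $B_*$ gives $\limsup\lambda_T(r_N)\le\lambda(Q)$.

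For the lower bound, let $k$ be the number of eigenvalues of $B_*$ of maximal modulus, counted with multiplicity. The spectral radius of $\wedge^kM_N$ is at most the $k$th power of that of $M_N$. We may therefore replace $A$ by $\wedge^kA$ and assume that $B_*$ has a simple dominant eigenvalue $\beta$. Let $e$ be its eigenline and $H$ the complementary invariant hyperplane.

*A field of fast directions.* All matrices near $B_*$ map a small projective ball $D_0$ about $e$ into itself, contracting an adapted metric. Hence
$$E_r(u)=\lim_{j\to\infty}B_r(\Lambda_r^{-1}u)\cdots B_r(\Lambda_r^{-j}u)\,D_0$$
is a line, and the convergence is locally uniform in $(r,u)$. This field is continuous, with $E(0)=e$ and $B(u)E(u)=E(\Lambda u)$.

*Choice of $u_0$.* For $x\in J\setminus\Pi$, let $S(x)$ be the span of all lines $E(u)$ with $\psi(u)=x$. Since $\psi$ is a local diffeomorphism at each such $u$, the dimension of $S$ is lower semicontinuous. It is therefore maximal on a non-empty open set $O$, and $S$ is continuous on $O$. Moreover
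$$A^{pm}(x)S(x)\subset S(f^{pm}x)\qquad\text{whenever } f^{pm}x\notin\Pi. \tag{4}$$
Some iterate $f^{pm}$ maps $O$ onto $J$, and $A$ is invertible. Thus $O=J\setminus\Pi$, and equality holds in (4).

For $x\ne c$ close to $c$ we obtain
$$E(a(x))\subset S(f^\ell x)=A^\ell(x)S(x).$$
Since $c\notin\Pi$, we can let $x\to c$ to get $e\subset A^\ell(c)S(c)$. So we can choose $u_0\in\psi^{-1}(c)$ with $A^\ell(c)E(u_0)\not\subset H$.

*The lower bound.* Let $D$ be a small closed projective ball about $E(u_0)$ whose image under $A^\ell(c)$ misses $H$. For large $N$, a fixed number of the succeeding factors of $M_N$ carry this image into $D_0$. Consequently $M_ND$ shrinks to $E(u_0)$. By Brouwer's theorem, $M_N$ has an eigenline in $D$.

At all but a bounded number of steps around the cycle, this line is within $\varepsilon$ of $e$ and the factor is within $\varepsilon$ of $B_*$. Its eigenvalue therefore has modulus $|\beta|^Ne^{o(N)}$, as required. ∎

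### B. The blowout set

**Theorem 1.** *Let $d\ge1$ and $r_0\in\mathcal C$. Suppose that the attractor contains cycles with $\lambda(Q^-)<0<\lambda(Q^+)$. Then $r_0\in\mathcal B$, and $\mathcal B$ has positive measure in every neighbourhood of $r_0$.*

*Proof.* Lemmas 2 and 3, applied to $Q^-$ and to $Q^+$, show that $r_0\in\mathcal B$.

Take $r_1$ near $r_0$ from Lemma 2, with $Q^\pm$ in the attractor and their signs unchanged. By (F4) and the first assertion, it suffices to show that $Q^\pm$ lie in the attractor for all stochastic $r$ near $r_1$ satisfying (1). We discard the countably many crises and bound $n$ for such $r\in\mathcal C_n$, using the standard shortest interval argument.

Put $J_i=f_r^iJ_r$, with indices modulo $n$. Let $J_m$, $1\le m\le n$, be the shortest, and let $K_m$ be the concentric open interval of twice its length. For large $n$ it lies in $(0,1)$, and it contains no other $J_j$. Pull it back along the cycle to intervals $K_i\supset J_i$. None of these contains another $J_j$, since otherwise $K_m$ would.

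For $i\not\equiv0$, the interval $K_i$ does not contain $c$. Indeed $J_{i+1}$ lies below $J_1$, so $J_i$ reaches farther from $c$ than $J_0$ does. If $K_i$ contained $c$, it would be symmetric and so would contain $J_0$.

By the Koebe principle, $K_1$ extends beyond $J_1$ by a definite proportion on each side. The same then holds for $K_0$ and $J_0$. Pulling back once more round the cycle shows that $f_r^{n-1}:J_1\to J_0$ has bounded distortion. Since $|J_1|\ge|J_0|^2/C$,
$$|(f_r^n)'|\le C|J_0|\cdot\frac{|J_0|}{|J_1|}\le C'\qquad\text{on }J_0 ,$$
uniformly for $r$ near $r_1$. Now (1) gives $n\le(\log C')/\gamma$.

Thus $n$ is bounded. As $c$ is not periodic at $r_1$, the endpoints $c_n,c_{2n}$ of $J_r$ stay a definite distance from $c$ for $r$ near $r_1$. Lemma 1 completes the proof. ∎

The planar model of [4], at the parameter values examined there, is
$$(x,y)\mapsto\big(rx(1-x)-0.3\,xy^2,\ 1.82\,e^{-x}y-y^3\big). \tag{5}$$

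**Corollary.** *The blowout set of (5) contains every non-renormalisable $r\in(1+\sqrt8,4)$, and has positive measure near each of them.*

*Proof.* These parameters lie in $\mathcal C_1$, and the attractor $[c_2,c_1]$ contains every cycle except $0$. A cycle with mean $\bar x$ has exponent $\log1.82-\bar x$, where $0.59<\log1.82<0.60$. The fixed point has $\bar x=1-1/r>0.73$. The two cycles of period three have
$$\bar x=\frac12+\frac{1\pm\sqrt{r^2-2r-7}}{6r},$$
and the smaller value is below $0.55$. Theorem 1 applies. ∎

### C. Generic behaviour

We now show that the conclusion of Theorem 1 is typical at a loss of transverse stability. As in [4], we include a normal parameter $\nu>0$ by replacing $A$ with $\nu A$.

**Theorem 2.** *Let $d\ge1$ and let $A_r(x)$ be Hölder in $x$. For all $\nu$ outside a countable set, the following holds at every stochastic $r_0$ with $\lambda_T(r_0)=0$. Either every cycle in the attractor has exponent zero, or $\mathcal B$ has positive measure in every neighbourhood of $r_0$.*

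*For each $k\ge1$ there is a residual set of $C^k$ functions $A$ for which the first alternative occurs at no $r_0\in\mathcal C$ and no $\nu$.*

*Proof.* We compute exponents at $\nu=1$; the factor $\nu$ adds $\log\nu$ to each. For $r\in\mathcal C$, let $\lambda_-(r)$ and $\lambda_+(r)$ be the infimum and supremum of $\lambda(Q)$ over cycles in the attractor. We first show that, for stochastic $r\in\mathcal C$,
$$\lambda_-(r)\le\lambda_T(r)\le\lambda_+(r). \tag{6}$$
The left inequality follows from the density of periodic measures and the upper semicontinuity of $\lambda(\mu)$.

For the right inequality we adapt Kalinin's closing argument [18]. After taking an exterior power, assume that the top exponent $\lambda$ is simple. We work in the natural extension $\hat f$ of $(f,\mu_r)$, whose tangential exponent is $\chi>0$. By [19], for almost every $\hat x$ the inverse branches of $f^j$ along its past are defined on a neighbourhood independent of $j$. Their derivatives there are at most $C(\hat x)e^{-j\chi/2}$.

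For small $\varepsilon>0$, take the Oseledets–Pesin norms, which satisfy
$$|v|\le|v|_{\hat x}\le K(\hat x)|v|,\qquad K(\hat f^{\pm1}\hat x)\le e^\varepsilon K(\hat x).$$
In these norms, any matrix within a fixed distance $\eta$ of $A$ maps the standard cone about the top Oseledets line into a uniformly narrower cone. It also multiplies the top component by at least $e^{\lambda-2\varepsilon}$.

Choose a compact set of positive measure, lying over the interior of $X$, on which all these data are continuous. By recurrence it contains points $\hat x$ and $\hat f^m\hat x$ arbitrarily close together, with $m$ arbitrarily large. Let $x$ be the projection of $\hat x$. The corresponding inverse branch of $f^m$ has a fixed point $z\in X$ with
$$|f^iz-f^ix|\le\zeta e^{-(m-i)\chi/2},\qquad 0\le i\le m,$$
where $\zeta$ is as small as we wish.

We also have $K(\hat f^i\hat x)\le Ce^{\varepsilon(m-i)}$. For $\varepsilon$ and then $\zeta$ small, Hölder continuity therefore puts every $A(f^iz)$ within $\eta$ of $A(f^ix)$ in the adapted norms. Thus $A^m(z)$ maps the cone at $\hat x$ into itself and multiplies the top component by at least $C^{-1}e^{m(\lambda-2\varepsilon)}$. The cycle of $z$ has exponent at least $\lambda-3\varepsilon$ for large $m$. This proves (6).

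A real function on a subset of $\mathbb R$ has only countably many local extreme values, since each is its supremum or infimum over some rational interval. Exclude those $\nu$ for which $-\log\nu$ is a local extreme value of $\lambda_+$ or $\lambda_-$ on some $\mathcal C_n$, or is the value of $\lambda_T$ at a crisis.

For any other $\nu$, a neutral stochastic parameter $r_0$ lies in some $\mathcal C_n$ and satisfies $\lambda_-(r_0)\le-\log\nu\le\lambda_+(r_0)$. Unless the first alternative holds, one inequality is strict, say the first. By Lemma 1 it stays strict for nearby $r\in\mathcal C_n$. By the choice of $\nu$, every neighbourhood of $r_0$ contains some $r\in\mathcal C_n$ with $\lambda_+(r)>-\log\nu$. Theorem 1 applies at that $r$. The other case is symmetric.

For the last assertion, use Lemma 1 to cover each $\mathcal C_n$ by countably many compact intervals $\Delta$ with the following property. There are $d+2$ cycles that continue over $\Delta$, stay in disjoint closed sets, and lie in the attractor for $r\in\Delta\cap\mathcal C_n$. The condition that their exponents never all agree on $\Delta$ is open in $A$.

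It is also dense. The differences between the exponents trace a curve in $\mathbb R^{d+1}$. This curve is Hölder with exponent $1/d$, as the spectral radius is, so it has zero volume. Multiplying $A$ by a scalar function that is constant on each of the closed sets translates the curve by any small vector. We can thus move it off the origin. Intersecting over all $\Delta$ gives the residual set. ∎

### D. Intermittent dynamics

To obtain exact zeros, we need to move a prescribed fraction of the natural measure to a cycle while hardly changing the rest. We do this with type I intermittency just outside the windows of Lemma 3. Write $\|\cdot\|$ for the total variation norm.

**Lemma 4.** *Let $r_0\in\mathcal M$, let $\mathcal Q$ be a finite set of cycles in its attractor, and let $Q\in\mathcal Q$ and $0<t<1$. There are $r_j\in\mathcal M$ tending to $r_0$, with all cycles of $\mathcal Q$ in the attractor, such that*
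$$\mu_{r_j}\to(1-t)\mu_{r_0}+t\delta_Q\ \text{ weakly},\qquad \limsup_j\|\mu_{r_j}-\mu_{r_0}\|\le2t .$$

*Proof.* We proceed in five steps.

*1. A return map.* Take a cycle $Z\ne P$ in the attractor and a preimage of $Z$ very near $c$. Let $b$ be a point of its forward orbit closest to $c$, and let $U$ be the open interval with endpoints $b,1-b$. The later iterates of $b$ avoid the closure of a slightly larger symmetric open interval $U'$. We can make $U'$ as small as needed. The point $b$, the interval $U$ and this avoidance property continue to nearby $r$.

Let $\rho(x)$ be the first return time to $U$. Uniformly for $r$ near $r_0$,
$$|\{x\in U:\rho(x)>m\}|\le C\theta^m\qquad\text{for some }\theta<1. \tag{7}$$
To see this, note that orbit segments avoiding $U$ expand uniformly, by Mañé's theorem. Each interval component of the set of points avoiding $U$ for $m$ steps is therefore mapped by $f_r^m$, with bounded distortion, onto an interval with endpoints in the finite set $\{0\}\cup\{f_r^jb\}$. A definite fraction of each such interval enters $U$ in bounded time. This gives exponential escape, and (7) follows from $|f_r^{-1}Y|\le C|Y|^{1/2}$.

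Let $W$ be a return domain with return time $m$. Let $W'_j$ be the component of $f_r^{-(m-j)}U'$ containing $f_r^jW$. For $j<m$ it misses $\partial U$. Hence $W'_0\subset U$, and $W_j'\cap\overline U=\emptyset$ for $0<j<m$. Therefore $f_r^m:W_0'\to U'$ is a diffeomorphism unless $c\in W_0'$.

*2. Parameters whose critical orbit avoids $U'$.* For these, all inverse branches of the return map $T$, and of its iterates, extend to $U'$. The Koebe principle gives uniform distortion bounds. Cylinders shrink to points because preimages of $c$ are dense. By the folklore theorem for maps with full branches [13, Ch. V], $T$ has a unique invariant probability density $h_r$, and $\log h_r$ is Lipschitz with a uniform constant.

Any finite set of branches at $r_0$ persists, with $C^1$ convergence as $r\to r_0$, and such sets cover nearly all of $U$. Every limit of the $h_r$ is therefore invariant at $r_0$. Thus $h_r\to h=h_{r_0}$ locally uniformly.

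If $\tau$ is the inducing time of $T$, then $\mu_r$ is the normalisation of
$$\tilde\mu_r=\sum_{j\ge0}(f_r^j)_*\big(h_r\mathbf 1_{\{\tau>j\}}\,dx\big). \tag{8}$$
The contribution of each persistent branch converges in norm, and (7) makes the remainder uniformly small. So $\|\mu_r-\mu_{r_0}\|\to0$.

This applies to the parameters $r_N$ in the proof of Lemma 2. By a diagonal argument, we may assume from now on that $c$ lands transversally on $Q$ at $r_0$.

*3. A narrow channel.* Choose $u_0$ with $\psi(u_0)=c$. Shrink $L$ in (∗) so that $\psi'$ varies on it by a factor less than $3/2$. Take $\overline{U'}$ in the interior of $\psi(L)$ and within $\delta$ of $c$. Put
$$\tau_N=\ell+pN,\qquad G=f_r^{\tau_N},\qquad w=\frac{2}{\psi'(u_0)\,a''(c)\,\Lambda^N}.$$
Reflecting the coordinate if necessary, assume $w>0$, and let $b$ now denote the right endpoint of $U$.

By transversality, $\Lambda_r^N\alpha(r)$ sweeps across $L$ for parameters exponentially close to $r_0$. For these parameters $\Lambda_r^N/\Lambda^N\to1$. When $G(c)\in U$, equation (2) and (∗) show that $c$ lies in a symmetric return domain $V$ with return time $\tau_N$. We have $|V|=O(\Lambda^{-N/2})$, and $G$ maps both endpoints of $V$ to $b$. Let $v$ be the right endpoint of $V$.

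Rescale by putting $g(z)=(G(c+wz)-c)/w$, and let $\sigma=g(0)$. Restrict to a parameter interval on which $\sigma$ passes from $1$ to $0$ within $[0,1]$. By (2), for large $N$,
$$g(z)\ge\sigma+z^2/2\ \text{ on the rescaled }\overline V,\qquad g(z)-\sigma\to z^2\ \text{ locally uniformly}. \tag{9}$$
Let $k(x)$ be the number of iterates of $G$ that $x$ needs to leave $V$. An orbit that reaches $z\ge4$ at least doubles at each step, so it leaves in $O(N)$ further steps.

At $\sigma=1$ we have $G(x)>x$ on $\overline V$ and $k(c)=O(N)$. At $\sigma=0$ the point $c$ is fixed. At the first intermediate parameter with a fixed point, that point is a tangency to the right of $c$, and $c$ never leaves $V$.

Fix $M>0$ and put
$$\kappa=\left\lfloor\frac{M}{\tau_N\,w\,h(c)}\right\rfloor ,$$
which grows exponentially in $N$. The open set of parameters with $k(c)>\kappa$ has a boundary point $r_N$ before the tangency. At $r_N$,
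$$G(x)>x\ \text{ on }\overline V,\qquad k(c)=\kappa,\qquad G^\kappa(c)=v .$$
In particular $c$ lands on $Z$.

Along $r_N$ we have $\sigma\to1/4$. A smaller limit would give $g(1/2)<1/2$, and a larger one would give $k(c)=O(N)$.

The function $k$ is non-increasing in $|x-c|$, so $k\le\kappa$ everywhere. Under $z^2+1/4$, the orbit of $0$ increases to $1/2$, and points with $|z|>1/2$ escape to infinity. By (9), for each $\varepsilon>0$ we therefore have $k\ge\kappa-O(1)$ on $|z|\le1/2-\varepsilon$, and $k=O(N)$ on $|z|\ge1/2+\varepsilon$. Hence
$$\int_Vk\,dx=\kappa w\,(1+o(1))+O(N|V|). \tag{10}$$

*4. The induced map at $r_N$.* For a return domain $W\ne V$ with return time $m$, the interval $W_0'$ misses $\overline V$. Indeed, a common point would force $m\ge\tau_N$ by (∗). If $m>\tau_N$, then $W'_{\tau_N}$ would meet $\overline U$. If $m=\tau_N$, then $W$ and $V$ would have the same pullback of $U'$, giving $W=V$.

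Define $T$ to be the first return map on $U\setminus V$. On $V$, let it be $G^{k(x)}$ followed by one more return. The points $G^i(c)$, $i\le\kappa$, lie in $\overline V$ and so miss every $W_0'$ with $W\neq V$. All inverse branches of $T$ therefore again extend to $U'$, with images in $U$. As in Step 2, $h_r\to h$, and (8) describes $\mu_r$.

The interval $J_r$ contains a cylinder of $T$, so one of its iterates covers $U$. That iterate has $c$ in its interior, so it is $J_r$ itself. By Lemma 1, $r_N\in\mathcal M$ and the cycles of $\mathcal Q$ lie in its attractor.

*5. The measure at $r_N$.* Split (8) into three parts.

The first comes from $U\setminus V$. It converges in norm to $\tilde\mu_{r_0}$, as in Step 2.

The second comes from the first $\tau_Nk(x)$ iterates of points $x\in V$. Its mass is $\tau_N\int_Vkh_r\,dx$, which tends to $M$ by (10). By (∗), it converges weakly to $M\delta_Q$.

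The third comes from the final return of points of $V$, and we show that its mass tends to zero. Let $v_0=b$, and let $v_{i+1}\ge c$ be the preimage of $v_i$ under $G$ in $\overline V$. Thus $v_1=v$ and $v_{\kappa+1}=c$. The intervals $[v_{i+1},v_i]$, $0\le i<\kappa$, cover $G(\overline V)$, and $G^i$ maps the $i$th of them onto $[v,b]$. Each of these branches extends diffeomorphically over the interval from $v_2$ to the right end of $U'$.

Since $|G'|\le C^N$, we have $v-v_2\ge C^{-N}$. The Koebe principle then bounds the distortion of these branches by $C^N$, independently of $i$. Summing over $i$ and taking the preimage under the quadratic fold gives
$$|\{x\in V:G^{k(x)}x\in Y\}|\le\min\big(|V|,\,C^N|Y|^{1/2}\big)$$
for measurable $Y\subset[v,b]$. By (7), the third part has mass at most
$$C\sum_{m\ge0}\min\big(|V|,\,C^N\theta^{m/2}\big)=O(N|V|)+o(1)\to0 .$$

Choose $M$ so that $M/(\|\tilde\mu_{r_0}\|+M)=t$. Normalising gives both assertions. ∎

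### E. Simultaneous blowouts

Suppose now that $A_r$ is diagonal, as happens when each transverse coordinate has its own reflection symmetry. Let $\varphi_r(x)\in\mathbb R^d$ be the vector of logarithms of the moduli of its diagonal entries. The vector of transverse exponents of a measure is $\vec\lambda(\mu)=\int\varphi_r\,d\mu$.

**Theorem 3.** *Let $r_0\in\mathcal C$, and let $\xi\in\mathbb R^d$ be interior to the convex hull of the vectors $\vec\lambda(Q)$ of cycles in the attractor. Then every neighbourhood of $r_0$ contains continuum many stochastic parameters with $\vec\lambda(\mu_r)=\xi$.*

*Proof.* Choose a finite set $\mathcal Q$ of these cycles, a number $\eta>0$ and a small compact interval $\Delta$ about $r_0$. We can arrange that for all $r\in\Delta$ the convex hull of their exponent vectors contains the closed ball of radius $\eta$ about $\xi$. Let $D\ge\eta$ bound $|\varphi_r(x)-\xi|$ for $r\in\Delta$. Fix $\vartheta\in(0,1)$ with $\vartheta^2>1-\eta^2/(4D^2)$.

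We construct $r_j\in\mathcal M\cap\operatorname{int}\Delta$, $j\ge1$, with all cycles of $\mathcal Q$ in the attractor. Lemma 2 supplies $r_1$. Given $r_j$, put $e_j=\vec\lambda(\mu_{r_j})-\xi$, and stop if $e_j=0$.

Otherwise, for some $Q\in\mathcal Q$ the vector $y=\vec\lambda(Q)-\xi$ at $r_j$ satisfies $\langle y,e_j\rangle\le-\eta|e_j|$. With $t_j=\eta|e_j|/(2D^2)\le1/2$,
$$|(1-t_j)e_j+t_jy|^2\le|e_j|^2-t_j\eta|e_j|+t_j^2D^2=\Big(1-\frac{\eta^2}{4D^2}\Big)|e_j|^2 .$$
Lemma 4 therefore gives $r_{j+1}$ with
$$|r_{j+1}-r_j|<2^{-j},\qquad |e_{j+1}|\le\vartheta|e_j|,\qquad \|\mu_{r_{j+1}}-\mu_{r_j}\|\le3t_j .$$

The $t_j$ are summable. Hence $r_j\to r_\infty\in\Delta$, and $\mu_{r_j}$ converges in norm to an absolutely continuous probability. This limit is invariant under $f_{r_\infty}$, so it is $\mu_{r_\infty}$ by (F2). Its exponent vector is $\xi$.

To obtain continuum many parameters, append to $\varphi$ a continuous coordinate equal to $0$ on the cycles of $\mathcal Q$ and to $1$ on one further cycle in the attractor. For every small $\varepsilon>0$, the vector $(\xi,\varepsilon)$ satisfies the hypothesis. Different values of $\varepsilon$ give different parameters. ∎

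For $\xi=0$, all $d$ transverse directions are neutral at once. The hypothesis is open among diagonal $A$. It can be met for any $d$ by prescribing $\varphi$ on $d+1$ cycles to be the vertices of a simplex around the origin.

### F. The passage through zero

**Theorem 4.** *Let $f_r$ be the logistic family and let $d=1$. If $\lambda_T$ is defined at $a<b$, then on $[a,b]$ it takes every value between $\lambda_T(a)$ and $\lambda_T(b)$.*

*Proof.* By a *window of period $n$* we mean a maximal closed parameter interval of one renormalisation type, running from the birth of its attracting cycle to its final crisis. We count the whole parameter range as a window of period one.

On such a window, let $s(r)$ be the larger of $\sqrt2$ and the exponential of the entropy of the renormalised map. This function is continuous and non-decreasing. Its level sets are of three kinds [12–14]:

- a single parameter, which lies in $\mathcal C_n$ or is the final crisis; this occurs for a dense set of values of $s$;
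- a window of higher period, beginning at a saddle-node;
- the set $s=\sqrt2$, consisting of an interval on which a periodic attractor varies continuously, followed by a window of period $2n$.

After scaling $A$, suppose for a contradiction that $\lambda_T(a)\lambda_T(b)<0$ and that $\lambda_T$ has no zero in $[a,b]$. Let $[a,b]$ lie in a window of period $n$. We claim that some window of higher period contains two points of $[a,b]$ at which $\lambda_T$ has opposite signs.

Suppose not. We assign a sign to each level set of $s$ restricted to $[a,b]$. On those of the second and third kinds, $\lambda_T$ is defined at the endpoints and has one sign wherever it is defined. To $\{a\}$ and $\{b\}$, if they are level sets, we assign the sign of $\lambda_T$.

There remain the points $r\in\mathcal C_n\cap(a,b)$. By Theorem 3, the cycles in the attractor do not have exponents of both signs. Nor do all their exponents vanish: every invariant measure on $X$ would then have exponent zero, giving $\lambda_T(r)=0$. We assign to $r$ the sign that occurs.

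Let $r_*$ be an endpoint of a level set, at which other level sets accumulate. We show that $f_{r_*}$ has a repelling cycle that passes strictly between $c_n$ and $c_{2n}$ and whose exponent has the assigned sign. If $r_*$ is a crisis or lies in $\mathcal C_n$, this follows from the definition of the sign and the density of periodic measures.

Otherwise $r_*$ is a saddle-node with neutral cycle $Z$. The semiconjugacy of (F3) has as its fibre over the turning point the restrictive interval $K$ of the smaller window. One endpoint of $K$ is a point $z\in Z$. Let $Y$ be a small one-sided neighbourhood of $z$ outside $K$, which is the repelling side, and let $Y'\subset Y$ be a fundamental domain.

The semiconjugacy does not collapse $Y$, so it does not collapse $Y'$. Since every interval eventually covers the core of the tent map, some iterate of $Y'$ covers $Y$. The successive pullbacks of $Y'$ towards $z$ therefore contain periodic points whose measures tend to $\delta_Z$. These cycles are repelling by (F1), and eventually they have the required sign.

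In each case the cycle persists, so all points of $\mathcal C_n\cap(a,b)$ near $r_*$ have the sign assigned at $r_*$. The same argument shows that every other level set near $r_*$ shares its sign with points of $\mathcal C_n$ arbitrarily close to it. The sign is thus a locally constant function on the interval $s([a,b])$. This contradicts the opposite signs at $a$ and $b$, and proves the claim.

Iterating the claim gives nested intervals $[a_j,b_j]$ with $\lambda_T(a_j)\lambda_T(b_j)<0$, lying in windows whose periods tend to infinity. By (H2) they shrink to an infinitely renormalisable parameter $r_\infty$.

The numbers $\lambda_T(a_j)$ and $\lambda_T(b_j)$ are averages of $\log|A|$ over invariant measures on the respective attractors. Any limit of these measures is carried by every cycle of restrictive intervals of $f_{r_\infty}$, and hence by its Cantor attractor. By unique ergodicity, both sequences tend to $\lambda_T(r_\infty)$. Thus $\lambda_T(r_\infty)=0$, a contradiction. ∎

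## IV. Discussion

For fragile unimodal dynamics, the spreading of the blowout observed in [3] has a precise form: the blowout set is nowhere dense but typically has positive measure. The criterion in Theorem 1 involves only two periodic orbits. It needs no commutativity or domination of the transverse matrices, and for the planar model of [4] it can be checked by hand.

Theorems 3 and 4 go beyond those conjectures. With normal parameters, the vanishing of $d$ independent transverse exponents has codimension $d$. With one non-normal parameter, the vector of exponents fills an open set, so this count fails. On the other hand, for the logistic family in codimension one, every change of transverse stability passes through an exactly neutral parameter. In that setting the possibility raised in [4] of jumping over zero does not occur.

Our proofs require one-dimensional dynamics in the invariant subspace, so they do not cover the twelve-dimensional dynamo equations of [3]. We also leave open whether Theorems 3 and 4 have analogues for non-commuting transverse matrices.
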